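\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\bl}{\boldsymbol\lambda}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A convergence criterion for PPC]{A convergence criterion for higher dimensional Poissonian pair correlation}
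\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(A_N)$ be the joint additive energy of the first $N$ terms of $d$ strictly increasing sequences of natural numbers. For $d\ge3$ we prove that the convergence of $\sum E(A_N)/N^4$ implies metric Poissonian pair correlation with respect to every norm, and that this condition is best possible. For $d=2$ we prove the same implication with an extra factor $(\log N)^{o(1)}$ in the series.

In particular, in every dimension $d\geq2$, the bound $E(A_N)\ll N^3/(\log N)^C$ is sufficient exactly when $C>1$. The theorem of Bera, Das and Mukhopadhyay required a saving of a power of $N$. The main tools are a third moment estimate and an inequality for trilinear GCD sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $(a_n^{(1)}),\dots,(a_n^{(d)})$ be strictly increasing sequences of natural numbers. Put $a_n=(a_n^{(1)},\dots,a_n^{(d)})$, and for $\alpha\in\R^d$ let $a_n\alpha$ be the coordinatewise product. A norm $\nu$ on $\R^d$ induces the distance $\|x\|_\nu=\min_{m\in\Z^d}\nu(x+m)$ on the torus. The corresponding pair correlation statistic is
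\[
R^{(d)}_{2,\nu}(s,\alpha,N)=\frac1N\#\Big\{1\le m\ne n\le N:\ \|a_m\alpha-a_n\alpha\|_\nu\le \frac{s}{N^{1/d}}\Big\}.
\]
It was introduced in \cite{HKLSU} for the sup-norm and in \cite{St} for the Euclidean norm.

\begin{definition}
The sequence $(\{a_n\alpha\})$ has Poissonian pair correlation with respect to $\nu$ ($\nu$-PPC) if, for each $s>0$, $R^{(d)}_{2,\nu}(s,\alpha,N)$ tends to the volume of $\{x:\nu(x)\le s\}$. We say that $(a_n)$ has metric Poissonian pair correlation (MPPC) if, for almost all $\alpha$, this holds for all norms $\nu$ simultaneously.
\end{definition}

Write $A_N=\{a_1,\dots,a_N\}\subset\Z^d$. The \emph{joint additive energy} of the $d$ sequences is
\[
E(A_N)=\#\{(x,y,z,w)\in A_N^4:\ x+y=z+w\}.
\]

In dimension one, Aistleitner, Larcher and Lewko \cite{ALL} deduced the metric Poissonian property from $E(A_N)\ll N^{3-\delta}$. Bloom and Walker \cite{BW} weakened the hypothesis to $E(A_N)\ll N^3/(\log N)^C$ for a large $C$, and Bera and Malavika \cite{BM} made $C$ explicit. Bloom, Chow, Gafni and Walker \cite{BCGW} asked whether, for energy of size $N^3\psi(N)$, the property is governed by the convergence of $\sum\psi(N)/N$, as in Khintchine's theorem. Divergence allows the property to fail \cite{LT,Ra}, although it does not force failure \cite{ALT}.

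In higher dimensions, Bera, Das and Mukhopadhyay proved the following.

\begin{thmA}[{\cite[Theorem 1.1]{BDM}}]
If $d\geq 2$ and $E(A_N)\ll N^{3-\delta}$ for some $\delta>0$, then $(\{a_n\alpha\})$ has Poissonian pair correlation in the sup-norm for almost all $\alpha$.
\end{thmA}

For $d=2$ and the Euclidean norm they needed $E(A_N)\ll N^3\exp(-(\log N)^{1/2+\delta})$, and they treated real sequences in \cite{BDM2}. In the special case where the $d$ sequences coincide, $E(A_N)\ll N^3/(\log N)^{1+\epsilon}$ suffices for the sup-norm \cite{HKLSU} and for the Euclidean norm \cite{BDM}.

Our main result is the convergence half of the Khintchine-type statement, for arbitrary component sequences, in all dimensions $d\ge3$.

\begin{theorem}\label{t1}
Let $d\ge3$. If
\[
\sum_{N\ge1}\frac{E(A_N)}{N^4}<\infty,
\]
then $(a_n)$ has MPPC.
\end{theorem}

In the plane we lose a small factor. For a sufficiently large constant $C_d$, put
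\[
\Delta(N)=\exp\big(C_d\sqrt{\log\log N\,\log\log\log N}\big)=(\log N)^{o(1)}.
\]

\begin{theorem}\label{t2}
Let $d=2$. If $\sum_{N\ge16}\Delta(N)E(A_N)/N^4<\infty$, then $(a_n)$ has MPPC.
\end{theorem}

The convergence condition cannot be relaxed.

\begin{theorem}\label{t3}
Let $d\ge2$. Let $\psi:\N\to(0,1]$ be non-increasing, with $N\psi(N)$ non-decreasing and $\sum\psi(N)/N=\infty$. Then there are $d$ strictly increasing sequences with $E(A_N)\ll_\psi N^3\psi(N)$ such that, for almost all $\alpha$, the sequence $(\{a_n\alpha\})$ has $\nu$-PPC for no norm $\nu$.
\end{theorem}

Together the three theorems give the following.

\begin{corollary}
For every $d\ge2$, the bound $E(A_N)\ll N^3/(\log N)^C$ implies MPPC if and only if $C>1$. For $d\ge3$ and $\psi$ satisfying the monotonicity conditions of Theorem \ref{t3}, the bound $E(A_N)\ll N^3\psi(N)$ implies MPPC if and only if $\sum\psi(N)/N<\infty$.
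\end{corollary}

\begin{remark}
The joint energy is at most the energy of any one component, so it is enough that one component satisfies the hypothesis. Monotonicity is used only to ensure that each component has distinct terms. We have not been able to decide whether $\Delta(N)$ can be removed from Theorem \ref{t2}.
\end{remark}

Theorem \ref{t2} follows from a variance estimate in the manner of \cite{BW}. The new point is that for $d\ge2$ only ratios of height $(\log N)^{O(1)}$ matter. The remaining GCD sum costs the factor $\Delta(N)$. To avoid this loss, we split $A_N$ into classes labelled by $(\Q^\times)^d/\Q^\times$ and estimate a third moment. It leads to trilinear GCD sums, which we bound with no loss by adapting the method of Koukoulopoulos and Maynard \cite{KM} and Green and Walker \cite{GW}.

\medskip
\textbf{Notation:} Throughout, $N$ is large. Implied constants may depend on $d$ and on the test function $f$ of Section \ref{s4}. We write $e(x)=e^{2\pi ix}$.
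\begin{itemize}
\item The coordinates of a vector $x$ are $x^{(i)}$. Products and quotients of vectors are coordinatewise, $x\cdot y$ is the inner product, and $\lambda B=\{\lambda b:b\in B\}$.
\item $G=(\Q^\times)^d$, and $Z\cong\Q^\times$ is the subgroup of vectors with equal coordinates. The class of $\lambda$ in $G/Z$ is $\bar\lambda$. Both $G$ and $Z$ act diagonally on $G^3$.
\item For nonzero rationals $x_t$, the height $H(x_1:\dots:x_k)$ is the sup-norm of a primitive integer vector proportional to $(x_1,\dots,x_k)$, and $H(x)=H(x:1)$. For $\lambda\in G$ and $\bl=(\lambda_1,\lambda_2,\lambda_3)\in G^3$ put
\[
H(\lambda)=\prod_iH(\lambda^{(i)}),\qquad H(\bl)=\prod_iH(\lambda_1^{(i)}:\lambda_2^{(i)}:\lambda_3^{(i)}).
\]
Then $H(\lambda_s/\lambda_t)\le H(\bl)$, and $\sum_{G}H(\lambda)^{-3}$ and $\sum_{G^3/G}H(\bl)^{-4}$ converge.
\item For finite sets, $r_B(v)=\#\{(b,b')\in B^2:b-b'=v\}$ and $E(B,B')=\sum_vr_B(v)r_{B'}(v)=\|1_B*1_{-B'}\|_2^2$.
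\item $\Sigma$ is the compact dual of the discrete group $\Q^d$, with Haar probability measure, and $\hat u(\theta)=\sum_vu(v)\theta(v)$. The action $(\lambda\theta)(v)=\theta(\lambda v)$ of $G$ preserves this measure.
\end{itemize}
We abbreviate
\[
A=A_N,\quad \cE=E(A)/N^3,\quad L=\log N,\quad D=L^{20},\quad M=N^{1/d},\quad c=r_A/N.
\]
Thus $\sum_vc(v)=N$ and $\|c\|_2^2=N\cE$. Each coordinate map is injective on $A$. Hence $c$ is supported on $G\cup\{0\}$, and if $A^{(i)}$ is the $i$th projection of $A$, then
\begin{equation}\label{marg}
c^{(i)}(x):=\sum_{v:\,v^{(i)}=x}c(v)=\frac{r_{A^{(i)}}(x)}N\le1 .
\end{equation}
Finally, $\rho_i(q)=\sum_{x\ne0}c^{(i)}(x)c^{(i)}(qx)$ for $q\in\Q^\times$.

\section{Joint additive energy and dilates}

We begin with a known consequence of the Szemer\'edi--Trotter theorem; see \cite{MRS} and \cite[Section 3]{BW}.

\begin{lemma}\label{ST}
For finite sets $B\subset\Q^k$ and $Q\subset\Q^\times$,
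\[
\sum_{q\in Q}\sum_{v\ne0}r_B(v)r_B(qv)\ll|B|^3|Q|^{1/2}.
\]
\end{lemma}

\begin{proof}
After a $\Q$-linear embedding we may assume $B\subset\R$. The sum counts pairs of distinct points of $B\times B$ on a line with slope in $Q$. Lines with at most $t$ points contribute at most $t|Q||B|^2$. For $2\le j\le|B|$, the Szemer\'edi--Trotter theorem shows that $O(|B|^4/j^3)$ lines have at least $j$ points. So the other lines contribute $O(|B|^4/t)$. Take $t=|B||Q|^{-1/2}$.
\end{proof}

Apply the lemma to $A^{(i)}$. It shows that the $j$th largest value of $\rho_i$ is $O(N/\sqrt j)$, and $\rho_i$ has at most $N^4$ nonzero values. Hence
\begin{equation}\label{rho}
\sum_{H(q)\le T}\rho_i(q)\ll NT,\qquad \sum_q\rho_i(q)^2\ll N^2L .
\end{equation}

For a function $\phi$ on a space with a measure preserving action of $G$, and for $U\in\N$, put
\[
\cA_U\phi(\omega)=\frac1U\sum_{U\le m<2U}\phi(m\omega).
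\]
This is a positive operator which does not increase any $p$-norm. The next lemma, in the spirit of Bourgain's flattening arguments, gives a saving that does not deteriorate when the energy is small.

\begin{lemma}\label{flat}
Let $B\subset\Q^d$ be finite and nonempty, and let $\phi$ be either $r_B$ on $\Q^d$ or $\hat r_B$ on $\Sigma$. If $1\le U\le E(B)/|B|^2$, then
\[
\|\cA_U\phi\|_3^3\ll U^{-1/18}\|\phi\|_\infty\|\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
Rescale so that $\|\phi\|_\infty=1$. In the first case put $K=\|\phi\|_2^2=E(B)/|B|^2$ and $b=\phi^2$. In the second put $K=\|\phi\|_2^{-2}\ge|B|$ and define $b$ by $\hat b=K\phi^2$. In both cases $b$ is even and finitely supported, and
\[
0\le b\le b(0)=1,\qquad \sum_vb(v)=K\ge U,\qquad \hat b\ge0 .
\]
Let $B'$ be a random set containing each $v$ independently with probability $b(v)$. Then $b*b\le\EE\, r_{B'}$, so convexity and Lemma \ref{ST} give
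\[
\|\cA_U(b*b)\|_2^2\le\EE\|\cA_Ur_{B'}\|_2^2\ll\EE\big(|B'|^2+|B'|^3U^{-1/2}\big)\ll K^3U^{-1/2}.
\]
Expanding the squares shows that $\|\cA_Uu\|_2=\|\cA_U\hat u\|_2$ for real finitely supported $u$. Let $R=U^{1/6}$. The part of $\hat b$ where $\hat b\le K/R$ has squared $2$-norm at most $K/R$, since $\int\hat b=1$. Elsewhere $\hat b\le R\hat b^2/K$. Therefore
\[
\|\cA_Ub\|_2^2\ll K/R+(R/K)^2\|\cA_U(b*b)\|_2^2\ll KU^{-1/6}.
\]
In both cases this says that $\|\cA_U(\phi^2)\|_2^2\ll U^{-1/6}\|\phi\|_2^2$. Now split $\phi$ at the level $\tau$. Since $\phi1_{\phi>\tau}\le\min(1,\phi^2/\tau)$,
\[
\|\cA_U\phi\|_3^3\ll\tau\|\phi\|_2^2+\tau^{-2}\|\cA_U(\phi^2)\|_2^2 .
\]
Take $\tau=U^{-1/18}$.
\end{proof}

We use three facts about finite nonempty subsets of $\Q^d$. Let $K\geq2$.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers, \cite[Section 2.5]{TV}) If $E(B)\ge|B|^3/K$, then some $P\subset B$ has $|P|\ge K^{-O(1)}|B|$ and $|P-P|\le K^{O(1)}|B|$.
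\item (Ruzsa, \cite[Section 2.3]{TV}) $|B_1-B_3|\,|B_2|\le|B_1-B_2|\,|B_2-B_3|$.
\item (Bukh, \cite[Theorem 3]{Bu}) If $|B-B|\le K|B|$ and $n_1,n_2,n_3\in\Z\setminus\{0\}$, then the sum of dilates $n_1B+n_2B+n_3B$ has at most $K^{7+12\sum\log_2(1+|n_t|)}|B|$ elements.
\end{itemize}
The last statement passes from $\Z$ to $\Q^d$ by a linear map that is injective on the finite sets involved.

\begin{proposition}\label{dec}
There are a set $\Gamma\subset G/Z$ with $|\Gamma|\le L^{O(1)}$ and disjoint sets $B_g\subset A$ $(g\in\Gamma)$ such that, with $c_g=r_{B_g}/N$:
\begin{enumerate}
\item[(a)] $E(B_g)\ge N^3L^{-O(1)}$ for all $g\in\Gamma$;
\item[(b)] $\|c-\sum_gc_g\|_2^2\ll N(L^{-1/4}\cE+L^{-10})$;
\item[(c)] if $H(\lambda)\le D^d$ and $g\ne\bar\lambda g'$, then $E(B_g,\lambda B_{g'})\le N^3|\Gamma|^{-3}D^{-4d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Repeated use of the Balog--Szemer\'edi--Gowers theorem gives a partition $A=P_0\cup P_1\cup\dots\cup P_J$ with $E(P_0)\le N^3L^{-20}$ and
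\[
|P_j|\ge NL^{-O(1)},\qquad|P_j-P_j|\le NL^{O(1)}\qquad(1\le j\le J).
\]
In particular $J\le L^{O(1)}$. If $J=0$, take $\Gamma=\emptyset$. Otherwise form a graph on $\{1,\dots,J\}$, with loops allowed, by joining $j$ and $j'$ whenever there is a $\lambda\in G$ with
\begin{equation}\label{edge}
H(\lambda)\le D^d,\qquad E(P_j,\lambda P_{j'})>N^3J^{-7}D^{-4d}.
\end{equation}
In this situation a translate of $\lambda P_{j'}$ meets $P_j$ in at least $NL^{-O(1)}$ points. Ruzsa's inequality, with this intersection as the middle set, gives
\begin{equation}\label{close}
|P_j-\lambda P_{j'}|\le NL^{O(1)}.
\end{equation}

\emph{Clusters.} We use the standard ball-growing argument (see \cite{LRao}). Give the vertex $j$ the weight
\[
\frac{\|c\|_2^2}J+\frac1N\sum_{a\in P_j,\ a'\in A}c(a-a').
\]
The total weight is at most $2\|c\|_2^2$. Let $\eta=L^{-1/4}$. Choose a root, and take the least $r\ge0$ for which the sphere of radius $r+1$ about it has at most $\eta$ times the weight of the ball of radius $r$. Then $(1+\eta)^r\le2J$, so $r\ll L^{1/4}\log L$. Call the ball a cluster, discard the sphere, and repeat in the graph that remains. No edge joins two different clusters, and the discarded vertices have weight at most $2\eta\|c\|_2^2$.

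\emph{Labels.} Fix a cluster, and let $P$ be the set belonging to its root. Apply \eqref{close} and Ruzsa's inequality along a shortest path from the root. For each $j$ in the cluster we obtain $\gamma_j\in G$ with
\[
H(\gamma_j)\le\exp(O(L^{1/3})),\qquad|P_j-\gamma_jP|\le N\exp(O(L^{1/3})).
\]
Suppose that \eqref{edge} holds with $j,j'$ in this cluster, and put $\mu=\lambda\gamma_{j'}/\gamma_j$. We claim that $\mu\in Z$. By Ruzsa's inequality, $|P-\mu P|\le N\exp(O(L^{1/3}))$. So $P^*=P\cup\mu P$ satisfies $|P^*-P^*|\le\exp(O(L^{1/3}))|P^*|$. Write $\mu^{(1)}=m/n$ in lowest terms. Since $\log H(\mu)\ll L^{1/3}$, Bukh's theorem gives
\[
|P^*+nP^*-mP^*|\le N\exp(O(L^{2/3})).
\]
This set contains $a+(n\mu-m)b$ for all $a,b\in P$. The first coordinate of this vector determines $a$. If $\mu^{(i)}\ne\mu^{(1)}$ for some $i$, the $i$th coordinate then determines $b$. This would give $|P|^2\ge N^2L^{-O(1)}$ elements, a contradiction.

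Thus \eqref{edge} implies $\bar\gamma_j=\bar\lambda\bar\gamma_{j'}$. Label $j$ by $\bar\gamma_j$. As $G/Z$ is infinite, we can multiply the labels in each cluster by a common factor so that different clusters share no label. Let $\Gamma$ be the set of labels, and let $B_g$ be the union of the $P_j$ with label $g$.

Part (a) follows from $E(P_j)\ge|P_j|^4/|P_j-P_j|$. In the situation of (c), the energy inequality in \eqref{edge} fails for all $P_j\subset B_g$ and $P_{j'}\subset B_{g'}$. The triangle inequality gives $E(B_g,\lambda B_{g'})\le J^4N^3J^{-7}D^{-4d}$, which proves (c).

For (b), note that $0\le c-\sum c_g\le u_1+u_2+u_3$. Here $Nu_k(v)$ counts the pairs in $A^2$ with difference $v$ that have, respectively, an entry in $P_0$, an entry in a discarded set, or entries with different labels. We have
\[
\|u_1\|_2^2\le\frac{4\sqrt{E(P_0)E(A)}}{N^2}\le\frac{4N}{L^{10}},\qquad
\|u_2\|_2^2\le\langle u_2,c\rangle\le4\eta\|c\|_2^2,\qquad
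\|u_3\|_2^2\le\frac N{D^{4d}},
\]
the last because \eqref{edge} fails with $\lambda=1$ for sets with different labels.
\end{proof}

\section{Bilinear and trilinear GCD sums}

For nonzero integers, $1/H(x_1:\dots:x_k)=\gcd(x_1,\dots,x_k)/\max|x_t|$, so the sums in this section are GCD sums. For $0\le u\le c$ put
\[
\cS(u)=\frac1N\sum_{\substack{\lambda\in G\\H(\lambda)\le D^d}}\frac1{H(\lambda)}\sum_{v\in G}u(v)u(\lambda v).
\]
We estimate $\cS(u)$ with the random model of Lewko and Radziwi\l\l\ \cite{LR} and a fourth moment, as in \cite{BW}.

\begin{proposition}\label{bil}
For $0\le u\le c$ we have $\cS(u)\ll\Delta(N)\big(\|u\|_2^2/N+L^{-10}\big)$.
\end{proposition}

\begin{proof}
Let $\xi_i(p)$, for $i\le d$ and $p$ prime, be independent and uniform on the unit circle. Extend each $\xi_i$ multiplicatively to $\Q^\times$, with $\xi_i(-1)=1$. Put
\[
P=\frac1{\sqrt N}\sum_{v\in G}u(v)\prod_i\xi_i(v^{(i)}),\qquad
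W=\prod_i\prod_{p\le D^d}\sum_{k\in\Z}p^{-|k|/2}\xi_i(p)^k .
\]
Since $H(m/n)\ge|mn|^{1/2}$ for coprime $m,n$, we have $\cS(u)\le\EE(|P|^2W)$. Let $\beta=\|u\|_2^2/N+L^{-10}$. Then $\EE|P|^2\ll\beta$. Keeping only the equation in the first coordinate and using \eqref{rho}, we get $\EE|P|^4\ll N^{-2}\sum_q\rho_1(q)^2\ll L$.

Each factor of $W$ is a Poisson kernel, with logarithm $2p^{-1/2}\Re\xi_i(p)+O(1/p)$. So $\EE W^n\le\exp(O(n^2\log\log L))$ for $n\ge3$. By H\"older's inequality,
\[
\cS(u)\le(\EE|P|^2)^{1-2/n}(\EE|P|^4)^{1/n}(\EE W^n)^{1/n}\ll\beta L^{21/n}\exp(O(n\log\log L)).
\]
Take $n=(\log L/\log\log L)^{1/2}$.
\end{proof}

The trilinear sum has no such loss. The idea of maximizing a quality comes from \cite{KM}, and the concentration of valuations is modelled on \cite{GW}.

\begin{proposition}\label{tri}
Let $d\ge3$ and $T\ge1$, and let $G$ act on a measure space $\Omega$, preserving the measure. For $g\in G/Z$ let $\phi_g\ge0$ be functions on $\Omega$ and let $y_g\ge0$ be numbers, all but finitely many zero. Suppose that
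\begin{equation}\label{hyp}
\|\cA_U\phi_g\|_3\le U^{-1/54}y_g^{2/3}\qquad(1\le U\le T).
\end{equation}
Then, with a constant depending only on $d$,
\[
\sum_{\substack{\bl\in G^3/Z\\H(\bl)\le T}}\frac1{H(\bl)}\int_\Omega\prod_{t=1}^3\phi_{\bar\lambda_t}(\lambda_t\omega)\,d\omega\ll\Big(\sum_gy_g\Big)^2 .
\]
\end{proposition}

\begin{proof}
Write $\pi(\bl)$ for the summand. We consider only the finitely many triples in the sum with $\pi(\bl)>0$, and we may assume that there is one.

Let $V=\Z^d/\Z(1,\dots,1)$. For a prime $p$, let $z^*$ be the coordinatewise minimum of the three vectors $\ord_p\lambda_t\in\Z^d$. The \emph{$p$-type} of $\bl$ is $(z,\delta)$, where $z\in V$ is the class of $z^*$, and $\delta=(\delta_1,\delta_2,\delta_3)$ with $\delta_t=\ord_p\lambda_t-z^*$. It is well defined on $G^3/Z$, and $\ord_p\bar\lambda_t=z+\delta_t$ in $V$. Let $|\delta|$ be the sum of the $3d$ entries of $\delta$. Then
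\begin{equation}\label{prod}
\frac1{H(\bl)}=\kappa(\bl)\prod_pp^{-|\delta(p)|/3},\qquad
\kappa(\bl)=\prod_i\frac{|\lambda_1^{(i)}\lambda_2^{(i)}\lambda_3^{(i)}|^{1/3}}{\max_t|\lambda_t^{(i)}|}.
\end{equation}
Indeed, both sides are invariant under $G$, and they agree when each coordinate is a primitive integer triple.

\emph{Step 1: choice of a cell.} Let $p_0$ be a large constant. Let $\mathcal P$ be a finite set of primes, containing all $p\le p_0$, outside which every triple has type $(0,0)$. A \emph{cell} is given by a set $\mathcal R\subset\mathcal P$ and a type $(z(p),\delta(p))$ for each $p\in\mathcal R$, such that the set $\mathcal C$ of triples with these types is nonempty. Put
\[
\Gamma_t=\{g\in G/Z:\ord_pg=z(p)+\delta_t(p)\text{ for }p\in\mathcal R\},\qquad Y_t=\sum_{g\in\Gamma_t}y_g>0,
\]
and define the quality of the cell by
\[
Q=\pi(\mathcal C)\,(Y_1Y_2Y_3)^{-2/3}\prod_{p\in\mathcal R}p^{|\delta(p)|/3}.
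\]
We must show that the cell with $\mathcal R=\emptyset$ has quality $O(1)$.

Given a cell and $p\in\mathcal P\setminus\mathcal R$, let $b_t(z)$ be the proportion of $Y_t$ that comes from $g$ with $\ord_pg=z$. Suppose that every refinement of the cell at $p$ has quality at most $KQ$. Then the proportion of $\pi(\mathcal C)$ carried by the $p$-type $(z,\delta)$ is at most
\begin{equation}\label{loc}
Kp^{-|\delta|/3}\prod_tb_t(z+\delta_t)^{2/3}.
\end{equation}
For nonnegative sequences $x_1,x_2,x_3$, H\"older's inequality gives
\begin{equation}\label{hol}
\sum_z\prod_tx_t(z)^{2/3}\le\Big(\sum_z\prod_tx_t(z)^{1/3}\Big)^2\le\prod_t\Big(\sum_zx_t(z)\Big)^{2/3}.
\end{equation}
Summing \eqref{loc} over all types therefore shows that $K\ge(1-p^{-1/3})^{3d}$. So we can refine successively at all $p\le p_0$ and lose only a constant factor in quality. Among the cells for which $\mathcal R$ contains these primes, fix one of maximal quality $Q$. It suffices to prove $Q\ll1$. For this cell, \eqref{loc} holds with $K=1$ at every $p\in\mathcal P\setminus\mathcal R$.

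\emph{Step 2: concentration.} Fix such a prime $p$. Let $z_0$ maximize $b(z)=\prod_tb_t(z)^{1/3}$, and write $b(z_0)=1-\vartheta$. Then $b_t(z_0)\ge1-3\vartheta$ for each $t$. Since $\sum b(z)\le1$, the types with $\delta=0$ carry a proportion at most $\sum b(z)^2\le1-\vartheta$.

Call an index $t$ \emph{central} for the type $(z,\delta)$ if $z+\delta_t=z_0$. By \eqref{loc} and \eqref{hol}, the types with a given $\delta$ and exactly $j$ non-central indices carry a proportion
\begin{equation}\label{cen}
\ll p^{-|\delta|/3}\vartheta^{2j/3}.
\end{equation}
Note also that $\sum_{|\delta|\ge k}p^{-|\delta|/3}\ll p^{-k/3}$ for $0\le k\le 3$.

If all three indices are central, the $\delta_t$ differ by multiples of $(1,\dots,1)$. Their minimum is zero, so one of them vanishes. Hence $z=z_0$, and either $\delta=0$ or $|\delta|\ge d\ge3$. Summing \eqref{cen} over $\delta\ne0$ now gives $\vartheta\ll p^{-1/3}\vartheta^{2/3}+p^{-1}$, whence $\vartheta\ll1/p$.

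If $z\ne z_0$, then $j\ge1$, and each central index has $\delta_t\ne0$, so that $|\delta|\ge3-j$. These types therefore carry a proportion
\[
\ll\sum_{j=1}^3p^{-(3-j)/3}p^{-2j/3}\ll p^{-4/3}.
\]
Put $z(p)=z_0$. If $p_0$ is large enough, at least half of $\pi(\mathcal C)$ comes from triples whose $p$-type has first entry $z(p)$ for every $p\in\mathcal P$. Call these triples good.

\emph{Step 3: the good triples.} Lift each $z(p)$ to $\Z^d$, and put
\[
\gamma_t=\prod_{p\in\mathcal P}p^{z(p)}\prod_{p\in\mathcal R}p^{\delta_t(p)}\in G .
\]
A good triple has a representative for which the coordinates of $\lambda_t/\gamma_t$ are the integers $\pm\prod_{p\notin\mathcal R}p^{\delta_t^{(i)}(p)}$. Write $\lambda_t=\gamma_tm_tn_t$ with $m_t\in\N$ and $n_t\in\Z^d\cap G$ primitive. Then
\[
\overline{\gamma_tn_t}\in\Gamma_t,\qquad
m_t\le\prod_pp^{\delta_t^{(1)}(p)}\le H(\bl)\le T,\qquad
\prod_{p\notin\mathcal R}p^{|\delta(p)|}=\prod_tm_t^dH(n_t).
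\]
By \eqref{prod} and $d\ge3$,
\begin{equation}\label{good}
Q\,(Y_1Y_2Y_3)^{2/3}\le2\sum_{(m_t),(n_t)}\kappa(\bl)\int_\Omega\prod_t\frac{\phi_{\overline{\gamma_tn_t}}(\gamma_tm_tn_t\omega)}{m_tH(n_t)^{1/3}}\,d\omega,
\end{equation}
where the sum is over $m_t\le T$ and primitive $n_t$ with $\overline{\gamma_tn_t}\in\Gamma_t$.

Split the sum into the ranges $U_t\le m_t<2U_t$ and $2^{k_t^{(i)}}\le|n_t^{(i)}|<2^{k_t^{(i)}+1}$, where $U_t\le T$ is a power of two and $k_t\in\Z_{\ge0}^d$. Let $Y_t(k_t)$ be the sum of $y_{\overline{\gamma_tn_t}}$ over the admissible $n_t$ in this range. A class in $G/Z$ contains just two primitive vectors, so $\sum_kY_t(k)\le2Y_t$. In each range $\sum1/H(n_t)\ll1$. Hence \eqref{hyp} and H\"older's inequality show that the $t$th factor in \eqref{good}, summed over its range, has $3$-norm $O(U_t^{-1/54}Y_t(k_t)^{2/3})$. Moreover,
\[
\kappa(\bl)\le\prod_i\bigg(\frac{\min_t|\lambda_t^{(i)}|}{\max_t|\lambda_t^{(i)}|}\bigg)^{1/3}\ll2^{-(\|k_2-k_1-\zeta_2\|_1+\|k_3-k_1-\zeta_3\|_1)/6},
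\]
where $\zeta_2,\zeta_3\in\R^d$ depend only on the $\gamma_t$ and $U_t$. Sum first over $k_1$, with $k_2-k_1$ and $k_3-k_1$ fixed, using \eqref{hol}. Then sum over these two differences, and finally over the $U_t$. The right side of \eqref{good} is $O((Y_1Y_2Y_3)^{2/3})$, so $Q\ll1$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s4}

\subsection{Preparation}
Let $\mathcal F$ be the class of continuous $f\ge0$ on $\R^d$ that satisfy $f(x)\ll\prod_i(1+|x^{(i)}|)^{-2}$ and have compactly supported Fourier transform. For $f\in\mathcal F$ and $0\le u\le c$ put
\[
F_u(\alpha)=\sum_{v\ne0}u(v)\sum_{m\in\Z^d}f\big(M(v\alpha+m)\big)\ge0,\qquad X_u=F_u-\int F_u,
\]
where integrals in $\alpha$ are over $[0,1)^d$. By Poisson summation,
\begin{equation}\label{four}
\int F_u=\frac{\hat f(0)}N\sum_{v\ne0}u(v),\qquad
X_u(\alpha)=\frac1N\sum_{v\ne0}u(v)\sum_{h\in\Z^d\setminus\{0\}}\hat f(h/M)\,e\big((hv)\cdot\alpha\big).
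\end{equation}
Fix $C\ge1$ such that $\hat f$ is supported in $[-C,C]^d$.

\begin{lemma}\label{red}
Suppose that, for all $f\in\mathcal F$, $\epsilon>0$ and $b>1$, the numbers $\meas\{|X_c|>\epsilon\}$ are summable along $N=N_j=\lfloor b^j\rfloor$. Then $(a_n)$ has MPPC.
\end{lemma}

\begin{proof}
We have $F_c(\alpha)=\int f\,d\sigma_{N,\alpha}$, where the measure $\sigma_{N,\alpha}$ has an atom of mass $c(v)$ at $M(v\alpha+m)$ for each $v\ne0$ and $m\in\Z^d$. By the Borel--Cantelli lemma, for almost all $\alpha$ we have $\int f\,d\sigma_{N_j,\alpha}\to\int f$ for all rational $b>1$ and all $f$ in any prescribed countable subset of $\mathcal F$.

Let $k(t)=(\sin(\pi t)/\pi t)^2$ and $\chi(x)=\prod_i(k(x^{(i)})+k(x^{(i)}+\frac12))$. Then $\chi\in\mathcal F$ and $\chi(x)\asymp\prod_i(1+|x^{(i)}|)^{-2}$. Let $\Phi\in\mathcal F$ be a Schwartz function of integral one, and put $\Phi_n(x)=n^d\Phi(nx)$. If $g\ge0$ is continuous with compact support, then $g*\Phi_n\in\mathcal F$ and $\sup|g-g*\Phi_n|/\chi\to0$. Apply this to a countable family of such $g$ that determines vague convergence. It follows that, for almost all $\alpha$ and all rational $b>1$, the measures $\sigma_{N_j,\alpha}$ converge vaguely to Lebesgue measure.

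The boundary of a norm ball is a null set. So $R^{(d)}_{2,\nu}(s,\alpha,N_j)$ has the required limit for all $\nu$ and $s$. Finally, for large $j$ and $N_j\le N\le N_{j+1}$,
\[
b^{-2}R^{(d)}_{2,\nu}(s/b,\alpha,N_j)\le R^{(d)}_{2,\nu}(s,\alpha,N)\le b^2R^{(d)}_{2,\nu}(bs,\alpha,N_{j+1}).
\]
Let $b\to1$.
\end{proof}

\begin{lemma}\label{var}
For $d\ge2$ and $0\le u\le c$ we have $\int X_u^2\ll\cS(u)+L^{-10}$.
\end{lemma}

\begin{proof}
For $v_1,v_2\in G$, let $n_i$ count the nonzero integer vectors $k\in[-CM,CM]^2$ with $k_1v_1^{(i)}+k_2v_2^{(i)}=0$. Put $H_i=H(v_1^{(i)}:v_2^{(i)})$. Then $n_i\ll M/H_i$, and $n_i=0$ unless $H_i\le CM$. By \eqref{four},
\[
\int X_u^2\ll\frac1{N^2}\sum_{v_1,v_2\ne0}u(v_1)u(v_2)\Big(\prod_i(1+n_i)-1\Big).
\]
By \eqref{rho}, $\sum c(v_1)c(v_2)n_i\ll MNL$ for each $i$. Expand the product. A monomial that omits some coordinate contributes $O(L/M)$. In the full monomial, the terms with some $H_j>D$ contribute $O(L/D)$, as we see by applying the preceding bound with an index $i\ne j$. The remaining terms contribute $O(\cS(u))$.
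\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Lemma \ref{var} and Proposition \ref{bil} give $\int X_c^2\ll\Delta(N)\cE+L^{-9}$. Since $\Delta(N)E(A_N)$ is increasing,
\[
\sum_{j:\,N_j\ge16}\frac{\Delta(N_j)E(A_{N_j})}{N_j^3}\ll_b\sum_{N\ge16}\frac{\Delta(N)E(A_N)}{N^4}<\infty .
\]
The theorem follows from Chebyshev's inequality and Lemma \ref{red}.
\end{proof}

\subsection{The third moment}
From now on in this section, $d\ge3$. For $\bl\in G^3/G$ put
\[
\Lambda_u(\bl)=\frac1N\sum_{v\in\Q^d}\prod_tu(\lambda_tv),\qquad
\Lambda_u^*(\bl)=\frac1{N^2}\sum_{\lambda_1v_1+\lambda_2v_2+\lambda_3v_3=0}\ \prod_tu(v_t).
\]

\begin{lemma}\label{third}
For $0\le u\le c$,
\[
\Big|\int X_u^3\Big|\ll\sum_{\substack{\bl\in G^3/G\\H(\bl)\le D^d}}\frac{\Lambda_u(\bl)+\Lambda_u^*(\bl)}{H(\bl)}+L^{-10}.
\]
\end{lemma}

\begin{proof}
By \eqref{four}, the left side is
\[
\ll N^{-3}\sum_{v_1,v_2,v_3\in G}u(v_1)u(v_2)u(v_3)\,\cN,
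\]
where $\cN$ counts the triples of nonzero integer vectors $h_t\in[-CM,CM]^d$ with $\sum h_tv_t=0$. Let $\mathcal K_i$ be the set of integer vectors $k\in[-CM,CM]^3$ with $\sum k_tv_t^{(i)}=0$. Then $\cN\le\prod_i|\mathcal K_i|$. Call the dimension of the span of $\mathcal K_i$ the \emph{rank} of $i$, and put $H_i=H(v_1^{(i)}:v_2^{(i)}:v_3^{(i)})$.

In rank zero, $|\mathcal K_i|=1$. In rank one, $\mathcal K_i$ consists of multiples of a primitive vector $k^{(i)}$ of sup-norm $T_i\le CM$, and $|\mathcal K_i|\ll M/T_i$. In rank two, the plane lattice of all relations has covolume $\asymp H_i$ and both of its successive minima are $O(M)$. Hence $|\mathcal K_i|\ll M^2/H_i$ and $H_i\ll M^2$.

Let $\mathfrak m$ give each triple in $G^3$ the mass $c(v_1)c(v_2)c(v_3)$. We claim that for $1\le T\le N$,
\begin{equation}\label{count}
\mathfrak m\{H_i\le T\}\ll LNT^2,\qquad
\mathfrak m\{i\text{ has rank one and }T_i\le T\}\ll LN^2T^2 .
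\end{equation}
Sorting pairs by their greatest common divisor and using \eqref{rho}, we have
\[
\sum_{0<|k_1|,|k_2|\le T}\rho_i(k_1/k_2)\ll LNT .
\]
By \eqref{marg}, the triples whose $i$th coordinates are proportional to a given $k$ have mass at most $\rho_i(k_1/k_2)$. This gives the first bound. A nonzero relation $k$ has at least two nonzero entries, say $k_1$ and $k_2$. The function $\varphi(x)=\sum_nc^{(i)}(n)e(nx)$ takes values in $[0,N]$. So the triples that satisfy this relation have mass at most
\[
\int_0^1\varphi(k_1x)\varphi(k_2x)\varphi(k_3x)\,dx\le N\big(1+\rho_i(k_1/k_2)\big).
\]
Summing over $k$ gives the second bound.

Let $s_1$ and $s_2$ be the numbers of coordinates of rank one and two. If both are zero, then $\cN=0$. Let $T$ be the least $T_i$ in rank one, and let $Y$ be the least $H_i$ in rank two, when these exist. Divide the triples into $O(L^2)$ dyadic ranges for $T$ and $Y$. We bound the contribution of each range by \eqref{count}, using $d\geq 3$ throughout.

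\emph{Case 1: $s_2=0$ and $1\le s_1<d$.} Here $\cN\ll(M/T)^{d-1}\le M^{d-1}/T^2$. The contribution is $O(L/M)$.

\emph{Case 2: $2\le s_2<d$.} Here $\cN\ll M^{2d-1}/Y^2$. The contribution is $O(L/M)$.

\emph{Case 3: $s_2=1$.} If $s_1=0$, then $\cN\ll M^2/Y$, and the contribution is $O(LM^4/N^2)$. If $s_1\ge1$, then $\cN\ll M^{d+1}/(YT)$. The geometric mean of the bounds in \eqref{count} shows that the mass is $O(LN^{3/2}YT)$, so the contribution is $O(LM/N^{1/2})$. Both bounds are $O(LM^{-1/2})$.

\emph{Case 4: $s_2=d$.} Here $\cN\ll N^2/\prod H_i$. If some $H_i>D$, then $\prod H_i\ge Y^2D$, and the contribution is $O(L/D)$. The other triples, over all ranges, are accounted for by the sum involving $\Lambda_u$.

\emph{Case 5: $s_1=d$.} Here $\cN\ll N/\prod T_i$. As before, the triples with some $T_i>D$ contribute $O(L/D)$. So let all $T_i\le D$, which leaves $D^{O(1)}$ choices of the $k^{(i)}$.

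Suppose that an entry vanishes, say $k_3^{(i)}=0$. Since $h_3\ne0$, we have $\cN=0$ unless $k_3^{(j)}\ne0$ for some $j$. Then $v_1$ determines $v_2^{(i)}$, and $v_1,v_2$ determine $v_3^{(j)}$. By \eqref{marg}, these triples have mass at most $N$ for each choice of the relations. They contribute $D^{O(1)}/N$ in all.

If no entry vanishes, put $\lambda_t=(k_t^{(1)},\dots,k_t^{(d)})\in G$. Then $\sum\lambda_tv_t=0$ and $H(\bl)=\prod T_i$. These triples are accounted for by the sum involving $\Lambda_u^*$.

The errors add up to $O(L^3/D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Proposition \ref{dec}, and put
\[
u=\sum_{g\in\Gamma}c_g\le c,\qquad w_g=|B_g|/N,\qquad\cE_g=E(B_g)/N^3 .
\]
The sets $B_g$ are disjoint, so $\sum w_g\le1$ and $\sum\cE_g\le\cE$. By Lemma \ref{var}, Proposition \ref{bil} and Proposition \ref{dec}(b),
\begin{equation}\label{rem}
\int X_{c-u}^2\ll\Delta(N)(L^{-1/4}\cE+L^{-10})\ll\cE+L^{-9}.
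\end{equation}
We shall prove that
\begin{equation}\label{abs}
\int|X_u|^3\ll\cE+L^{-10}.
\end{equation}

\emph{The signed moment.} Consider two models.
\begin{enumerate}
\item[(i)] $\Omega=\Q^d$ with $1/N$ times counting measure, and $\phi_g=c_g$ for $g\in\Gamma$.
\item[(ii)] $\Omega=\Sigma$ with $N$ times Haar measure, and $\phi_{1/g}=\hat c_g/N$ for $g\in\Gamma$.
\end{enumerate}
The remaining $\phi_g$ are zero. In each model, the function attached to $B_g$ takes values in $[0,w_g]$ and has squared $2$-norm $\cE_g$. The expression
\[
\sum_{g_1,g_2,g_3}\int_\Omega\prod_t\phi_{g_t}(\lambda_t\omega)\,d\omega
\]
equals $\Lambda_u(\bl)$ in model (i) and $\Lambda_u^*(\bl)$ in model (ii).

Let $H(\bl)\le D^d$. We have $r_B(\lambda v)=r_{\lambda^{-1}B}(v)$ and $\hat r_B(\lambda\theta)=\hat r_{\lambda B}(\theta)$. So in both models Proposition \ref{dec}(c) gives
\[
\int_\Omega\phi_{g_s}(\lambda_s\omega)\phi_{g_t}(\lambda_t\omega)\,d\omega\le|\Gamma|^{-3}D^{-4d}
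\qquad\text{if }g_s/\bar\lambda_s\ne g_t/\bar\lambda_t .
\]
The third factor is at most one, and $\sum_{H(\bl)\le D^d}1/H(\bl)\ll D^{3d}$. Hence such terms contribute $O(D^{-d})$ in Lemma \ref{third}.

In each remaining term, $g_t/\bar\lambda_t$ does not depend on $t$. There is then a representative of $\bl$, unique modulo $Z$, with $\bar\lambda_t=g_t$ for all $t$. These terms therefore form the sum in Proposition \ref{tri}, with $T=D^d$.

By Proposition \ref{dec}(a), $D^d\le E(B_g)/|B_g|^2$. The inequality of Lemma \ref{flat} is unaffected by rescaling the function or the measure. So \eqref{hyp} holds if the number attached to $B_g$ is a suitable constant times $(w_g\cE_g)^{1/2}$. By Proposition \ref{tri} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sgn}
\Big|\int X_u^3\Big|\ll\Big(\sum_g(w_g\cE_g)^{1/2}\Big)^2+L^{-10}\le\cE+L^{-10}.
\end{equation}

\emph{The negative part.} For $w=1,\frac12,\frac14,\dots$, let $\Gamma(w)=\{g\in\Gamma:w/2<w_g\le w\}$ and $u_w=\sum_{g\in\Gamma(w)}c_g$. Then $|\Gamma(w)|\le2/w$. Since $F_{u_w}\ge0$, formula \eqref{four} gives
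\begin{equation}\label{low}
X_{u_w}\ge-\hat f(0)\sum_{g\in\Gamma(w)}w_g^2\ge-\hat f(0)w .
\end{equation}
By Proposition \ref{dec}(c) and the Cauchy--Schwarz inequality,
\[
\cS(u_w)\ll\sum_{g,g'\in\Gamma(w)}(\cE_g\cE_{g'})^{1/2}\sum_{\bar\lambda=g'/g}\frac1{H(\lambda)}+L^{-10}.
\]
On any coset of $Z$, H\"older's inequality gives $\sum H(\lambda)^{-3/4}\le\sum_{q\in\Q^\times}H(q)^{-3d/4}\ll1$, because $3d/4>2$. Also $H^{-1}\le K^2H^{-3}+K^{-1/4}H^{-3/4}$ for every $K\ge1$. Take $K=w^{-4/9}$. Then the sum of $1/H(\lambda)$ over at most $2/w$ distinct cosets is $O(w^{-8/9})$. Using $2(\cE_g\cE_{g'})^{1/2}\le\cE_g+\cE_{g'}$ and Lemma \ref{var}, we obtain
\[
\int X_{u_w}^2\ll w^{-8/9}\cE+L^{-10}.
\]
Write $x_-=\max(-x,0)$. With \eqref{low} this gives $\|(X_{u_w})_-\|_3^3\ll w^{1/9}(\cE+L^{-10})$. Since $(X_u)_-\le\sum_w(X_{u_w})_-$, the triangle inequality yields $\|(X_u)_-\|_3^3\ll\cE+L^{-10}$. Now \eqref{abs} follows from \eqref{sgn} and the identity $|x|^3=x^3+2x_-^3$.

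\emph{Conclusion.} As $X_c=X_u+X_{c-u}$, the bounds \eqref{rem} and \eqref{abs} give
\[
\meas\{|X_c|>\epsilon\}\ll_\epsilon\frac{E(A_N)}{N^3}+\frac1{(\log N)^9}.
\]
Since $E(A_N)$ is increasing and $\sum E(A_N)/N^4$ converges, the right side is summable along $N_j=\lfloor b^j\rfloor$. Lemma \ref{red} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t3}}

We use widely separated progressions, following the one-dimensional constructions of Bourgain \cite[Appendix]{ALL}, Lachmann and Technau \cite{LT} and Ram\'irez \cite{Ra}. All $d$ component sequences will be equal.

For $j\ge1$, let $\ell_j$ be the least power of two that is at least $\max(2,2^j\psi(2^j))$. Then $\ell_j$ is non-decreasing, $\ell_j$ divides $2^j$, and $\ell_j\asymp_\psi2^j\psi(2^j)$. The $j$th stage of the sequence consists of $2^j/\ell_j$ blocks. Each block is an arithmetic progression of length $\ell_j$ and difference $Q_j$, where $Q_j$ is chosen below. Its first term exceeds $10(m+\ell_jQ_j)$, where $m$ is the largest earlier term (or $0$ for the first block).

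Consider a solution of $x+y=z+w$ in the first $j$ stages. The last block that it meets must occur equally often on both sides. So a term on the left and a term on the right lie in the same block, and there are $O(4^j\ell_j)$ solutions. The monotonicity assumptions on $\psi$ now give $E(A_N)\ll_\psi N^3\psi(N)$.

Since $\sum\psi(2^j)=\infty$, we can choose $0<s_j\le1/4$ with $s_j\to0$ and $\sum s_j^d\psi(2^j)=\infty$. Put $\delta_j=s_j2^{-j/d}$ and
\[
\Omega_j=\bigcup_{1\le n\le\ell_j/2}\{\alpha\in\R^d/\Z^d:\|n\alpha\|_\infty\le\delta_j\}.
\]
Each set in the union has measure $(2\delta_j)^d$. In one coordinate, the sets for $n$ and $n'$ overlap in measure at most $4\delta_j^2+2\delta_j/H(n/n')$; see \cite[Section 3]{BCGW}. Also $\sum_{n,n'\le\ell}H(n/n')^{-2}\le\ell\sum_qH(q)^{-3}\ll\ell$, and $\ell_j\delta_j^d\le1$. So the measures of all pairwise intersections sum to $O(\ell_j\delta_j^d)$. By the Cauchy--Schwarz inequality,
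\[
\meas\Omega_j\gg\ell_j\delta_j^d\ge s_j^d\psi(2^j).
\]

Let $\Omega_j'=\{\alpha:Q_j\alpha\in\Omega_j\}$. For a fixed measurable set $W$, we have $\meas(W\cap\Omega_j')\to\meas W\meas\Omega_j$ as $Q_j\to\infty$. Choose $Q_j$ so large that $\meas(W\cap\Omega_j')\ge\frac12\meas W\meas\Omega_j$ for every $W$ in the finite algebra generated by $\Omega_1',\dots,\Omega_{j-1}'$. For each $k$, the set of $\alpha$ lying in no $\Omega_j'$ with $j\ge k$ then has measure at most $\prod_{j\ge k}(1-\frac12\meas\Omega_j)=0$. Thus almost every $\alpha$ lies in infinitely many $\Omega_j'$.

If $\alpha\in\Omega_j'$, each block of stage $j$ supplies at least $\ell_j$ ordered pairs at distance at most $\delta_j$. With $N=2^{j+1}-2$, this makes at least $N/2$ pairs at distance $o(N^{-1/d})$. Therefore, for almost all $\alpha$,
\[
\limsup_{N\to\infty}R^{(d)}_{2,\nu}(s,\alpha,N)\ge\tfrac12
\]
for every norm $\nu$ and every $s>0$. Taking $s$ small shows that $\nu$-PPC fails. \qed

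\end{document}
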